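\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Ex}{{\mathbf{E}}}
\renewcommand{\P}{{\mathbf{P}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On asymptotic stability of Jung's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jung's theorem, universal cover, mean width, Borsuk's problem, self-dual cone, affine sphere}
\subjclass[2020]{Primary 52C17; Secondary 52A23, 52A40, 53A15, 60H30}

\begin{document}

\begin{abstract}
By Jung's theorem, a set of diameter $1$ in $\E^n$ fits into a ball of radius less than $1/\sqrt2$. In high dimensions no set of exponentially smaller volume can replace this ball as a universal cover.

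We determine how much of a set may have to be left out when the ball is made smaller. For every set $X\subset\E^n$ of diameter $1$ there is a ball $B$ of radius $\sqrt{1/2-\eps}$ such that the mean width of $X\setminus B$ is at most
$$
\sqrt{8\eps\log(1/\eps)}+O(\sqrt\eps),
$$
uniformly in $n$. The main term is exact as $\eps\to0$ and $n\eps\to\infty$.

It follows that the Kahn--Kalai counterexamples to Borsuk's conjecture are optimal, up to a logarithm in the exponent, among transitive sets that are as close to Jung's bound.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Asymptotic bound on the part left outside a smaller ball}

Jung's theorem~\cite{Ju} places every set of diameter $1$ in $\E^n$ inside a ball $J_n$ of radius $\sqrt{\frac12-\frac1{2n+2}}$. The regular simplex shows that this radius cannot be reduced; see~\cite{Sc} for stability results on extremal properties of the simplex in a fixed dimension. In high dimensions many other sets come close to Jung's bound. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} used such sets to settle Lebesgue's universal covering problem asymptotically. They proved that a measurable set containing a congruent copy of each set of diameter $1$ has volume at least $e^{-O(\sqrt{n\log n})}\Vol(J_n)$. Thus, for fixed $\eps>0$ and large $n$, no universal cover has the volume of a ball of radius $\sqrt{1/2-\eps}$.

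The sets used in~\cite{ABPR} are sparse random subsets of a ball. We show that the obstruction is always thin: a ball of radius $\sqrt{1/2-\eps}$ covers any set of diameter $1$ except for a part of small mean width. We also find the exact asymptotic size of this part.

For a bounded set $A$ we write $\mw(A)$ for the mean width of its convex hull, and put $\mw(\emptyset)=0$. Balls are closed, and $C,c>0$ denote absolute constants.

\begin{theorem}\label{thm:main}
Let $0<\eps\le\frac14$.

{\rm(a)} For any set $X\subset\E^n$ of diameter $1$ there is a ball $B$ of radius $\sqrt{1/2-\eps}$ such that
\[
\mw(X\setminus B)\le\sqrt{8\eps\log(1/\eps)}+40\sqrt\eps .
\]

{\rm(b)} If $\eps\to0$ and $n\eps\to\infty$, then there are sets $X\subset\E^n$ of diameter $1$ such that every ball $B$ of that radius satisfies
\[
\mw(X\setminus B)\ge(1-o(1))\sqrt{8\eps\log(1/\eps)} .
\]
\end{theorem}

For $\eps\le\frac1{2n+2}$ Jung's theorem leaves nothing outside $B$, so (b) requires $n\eps$ to be bounded away from zero.

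\begin{remark}
The centre of $B$ has to be chosen with care. The set $\{x:\|x\|^2=\frac12,\ x_i\ge0\text{ for all }i\}$ has diameter $1$ and mean width $1-o(1)$. For $\eps>n^{-1/2}$ it is disjoint from the ball of radius $\sqrt{1/2-\eps}$ about its circumcentre.
\end{remark}

Theorem~\ref{thm:main} has the following covering form.

\begin{corollary}\label{cor:cover}
Let $0<\eps\le\frac14$ and $\delta>0$. Any set of diameter $1$ in $\E^n$ can be covered by one ball of radius $\sqrt{1/2-\eps}$ and at most
\[
\exp\bigl(C\delta^{-2}\,n\eps\log(1/\eps)\bigr)
\]
balls of radius $\delta$. For $\delta=\frac14$, $\eps\to0$ and $n\eps\to\infty$, the exponent is best possible up to the value of $C$.
\end{corollary}

\subsection{Relation to Borsuk's question}

Write $b(X)$ for the least number of parts of smaller diameter into which a bounded set $X$ can be split, and $b(n)$ for its maximum over $X\subset\E^n$. Borsuk~\cite{Bo} asked whether $b(n)=n+1$. Kahn and Kalai~\cite{KK} showed that $b(n)\ge e^{c\sqrt n}$, while the upper bound of Schramm~\cite{Sch} and of Bourgain and Lindenstrauss~\cite{BL} is exponential in $n$. The constants in both bounds were improved recently; see~\cite{Gl}.

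Call a compact set \emph{transitive} if the isometries preserving it act transitively on it. The Kahn--Kalai sets and the projective spaces used in~\cite{Gl} are transitive. When scaled to diameter $1$, they have squared circumradius $\frac12-\Theta(n^{-1/2})$. Our next result shows that for such sets the lower bound, rather than the upper one, is close to the truth.

\begin{corollary}\label{cor:borsuk}
Let $0<\eps\le\frac14$. If $X\subset\E^n$ is a transitive set of diameter $1$ and circumradius at least $\sqrt{1/2-\eps}$, then
\[
b(X)\le\exp\bigl(Cn\eps\log(1/\eps)\bigr).
\]
For $C/n\le\eps\le n^{-1/2}$ there is such a set with $b(X)\ge\exp(cn\eps)$.
\end{corollary}

In the Kahn--Kalai range this gives $b(X)\le\exp(C\sqrt n\log n)$. Moreover, a transitive set of diameter $1$ with an exponential Borsuk number must have circumradius bounded away from $1/\sqrt2$. We do not improve the bounds on $b(n)$ itself.

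\subsection{Covering by equal balls}

Gr\"unbaum asked how many balls of a given radius are needed to cover a set of diameter $1$. For radius $\frac12$ the answer is at most $(\sqrt{3/2}+o(1))^n$ by~\cite{BL}, and at least $(1.1604-o(1))^n$ by~\cite{ABPR2}. For radius $\sqrt{1/2-\eps}$, a covering of the whole of $J_n$ has exponent of order $n\eps$. For Cartesian powers we obtain the correct order, which is much smaller.

\begin{corollary}\label{cor:powers}
Let $0<\eps\le\frac14$, $k\ge1/\eps$ and $n=dk$. If $X\subset\E^d$ has diameter $1$, then the set $k^{-1/2}X^k\subset\E^n$, which also has diameter $1$, can be covered by
\[
\exp\bigl(Cn\eps^2\log(1/\eps)\bigr)
\]
balls of radius $\sqrt{1/2-\eps}$. If $X$ is the vertex set of a regular simplex of dimension $\lceil1/\eps\rceil-1$, then at least $\exp\bigl(n\eps^2(\log(1/\eps)-1)\bigr)$ balls are needed.
\end{corollary}

We do not know whether this upper bound holds for all sets of diameter $1$ when $\eps$ is fixed and $n$ is large.

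\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Seen from the centre of $B$, the points of $X\setminus B$ have pairwise inner products at least $-\eps$. After we append a coordinate equal to $\sqrt\eps$, they lie in a self-dual cone. The main step is Theorem~\ref{thm:cone}, which says that a shifted Gaussian vector is essentially as close to an arbitrary self-dual cone as it is to the orthant. This bounds the width of $X\setminus B$ once the centre is suitably balanced, and a fixed point argument provides such a centre.

To prove Theorem~\ref{thm:cone} we run a martingale inside the cone. Its covariance is the inverse Hessian of the Cheng--Yau potential of the cone. Self-duality gives a starting point at which this Hessian is the identity. Calabi's curvature estimate, which is an equality for the orthant, controls how fast the eigenvalues of the Hessian spread.

The martingale is a continuous version of the Dikin walk of Kannan and Narayanan~\cite{KN}. Following eigenvalues through a trace potential is familiar from Eldan's stochastic localization~\cite{El}, and comparing a martingale with a Gaussian vector goes back to Eldan and Lehec~\cite{EL}. The closest results we know are the mean width and entropy estimates of Bizeul and Klartag~\cite{BK}, Bizeul~\cite{Bi}, and Paouris and Pathak~\cite{PP}. Those hold for a suitable linear image of a convex body, up to constant or logarithmic factors. Here the Euclidean structure is prescribed and the exact constant is needed.

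\section{Proofs}

\subsection{Notations}

We write $\Ex$ for expectation and $G$ for a standard Gaussian vector in the ambient space. The Gaussian width of a bounded set $A\subset\E^n$ is $w(A):=\Ex\sup_{x\in A}x\cdot G$, with $w(\emptyset)=0$. It is related to the mean width by
\begin{equation}\label{eq:widths}
\mw(A)=\frac{2w(A)}{\Ex\|G\|},\qquad \frac n{\sqrt{n+1}}\le\Ex\|G\|\le\sqrt n .
\end{equation}
By Sudakov's inequality~\cite[Sect.~7.4]{Ve}, $A$ can be covered by
\begin{equation}\label{eq:sudakov}
\exp\bigl(Cw(A)^2/\delta^2\bigr)
\end{equation}
balls of radius $\delta$.

The dual of a cone $K\subset\E^N$ is $K^*:=\{y:x\cdot y\ge0\text{ for all }x\in K\}$, and $K$ is \emph{self-dual} if $K=K^*$. A self-dual cone is closed and convex, contains no line, and has nonempty interior. The symbol $\preceq$ is the usual order on symmetric matrices, and functions of such matrices are defined spectrally.

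\subsection{Lemmas about the canonical potential of a cone}

Let $K\subset\E^N$ be a closed convex cone with nonempty interior $\Omega$ that contains no line. By a theorem of Cheng and Yau~\cite{CY}, there is a unique smooth function $F$ on $\Omega$ that has positive definite Hessian $H=\nabla^2F$, tends to $+\infty$ at $\partial\Omega$, and satisfies
\begin{equation}\label{eq:MA}
\log\det H=2F .
\end{equation}
It is called the \emph{canonical potential} of $K$. We use three known properties of $F$, for which we refer to Fox~\cite{Fo} and Hildebrand~\cite{Hi}. The second is due to Calabi~\cite{Ca}.
\begin{enumerate}
\item[(F1)] $F(sy)=F(y)-N\log s$ for all $s>0$.
\item[(F2)] The Riemannian metric $H$ on $\Omega$ has nonpositive Ricci curvature.
\item[(F3)] The map $-\nabla F$ is a bijection of $\Omega$ onto the interior of $K^*$. Its inverse is $-\nabla F_*$, where $F_*$ is the canonical potential of $K^*$.
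\end{enumerate}
Differentiating (F1) gives
\begin{equation}\label{eq:homog}
\nabla F(y)\cdot y=-N,\qquad H(y)y=-\nabla F(y),\qquad \nabla^3F(y)[y,\cdot,\cdot]=-2H(y).
\end{equation}

\begin{lemma}\label{lem:centre}
If $K$ is self-dual, then there is $m\in\Omega$ with $\nabla F(m)=-m$, $\|m\|^2=N$ and $H(m)=I$.
\end{lemma}

\begin{proof}
The function $F(y)+\frac12\|y\|^2$ tends to $+\infty$ at $\partial\Omega$. It also does so at infinity, since $F$ is convex. So it has a minimum at some $m\in\Omega$, where $\nabla F(m)=-m$. By~\eqref{eq:homog}, $\|m\|^2=N$.

As $K=K^*$, property (F3) says that $-\nabla F$ is an involution of $\Omega$. Its derivative at the fixed point $m$ is $-H(m)$, so $H(m)^2=I$. Since $H(m)$ is positive definite, $H(m)=I$.
\end{proof}

The next lemma compares the spectrum of $H$ with the case of the orthant, where $F(y)=-\sum\log y_i$ and all inequalities in the proof are equalities for diagonal $R$.

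\begin{lemma}\label{lem:trace}
Let $\alpha>0$ and $\phi(\lambda)=\lambda^2e^{-\alpha/\lambda}$. For $y\in\Omega$ and a positive definite matrix $R$ put
\[
\Lambda=R^{1/2}H(y)R^{1/2},\qquad \Phi(y,R)=\tr\phi(\Lambda).
\]
If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $\Lambda$ and $\theta_i=\alpha/\lambda_i$, then
\[
\tfrac12\tr\bigl(H(y)^{-1}\nabla_y^2\Phi\bigr)\le\sum_{i=1}^N(10+7\theta_i+2\theta_i^2)\,\phi(\lambda_i).
\]
\end{lemma}

\begin{proof}
Fix $y$. Let $e_1,\dots,e_N$ be an orthonormal eigenbasis of $\Lambda$, and put $v_i=\lambda_i^{-1/2}R^{1/2}e_i$. The vectors $v_i$ are orthonormal for $H(y)$, so $H(y)^{-1}=\sum_kv_k\otimes v_k$. Subscripts on $F$ will denote derivatives at $y$ along these fixed vectors. Put $S_i=\sum_{j,k}F_{ijk}^2$. Differentiating~\eqref{eq:MA} once and twice, we get
\begin{equation}\label{eq:diff}
\sum_kF_{jkk}=2F_j,\qquad \sum_kF_{iikk}=2+S_i .
\end{equation}

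The standard formula for the curvature of a Hessian metric gives
\[
\operatorname{Ric}(v_i,v_i)=\tfrac14\Bigl(S_i-\sum_{j,k}F_{iij}F_{jkk}\Bigr).
\]
By~\eqref{eq:homog} we have $\sum_jF_jv_j=H(y)^{-1}\nabla F(y)=-y$. Together with~\eqref{eq:diff}, this shows that the double sum equals $-2\nabla^3F(y)[y,v_i,v_i]=4$. Hence (F2) yields
\begin{equation}\label{eq:calabi}
S_i\le4\qquad\text{for all }i.
\end{equation}

In the basis $(e_i)$, the first and second derivatives of $\Lambda$ along $v_k$ have entries $\sqrt{\lambda_i\lambda_j}\,F_{ijk}$ and $\sqrt{\lambda_i\lambda_j}\,F_{ijkk}$. The formula for the second derivative of a trace function (see~\cite[Ch.~V]{Bh}) and~\eqref{eq:diff} give
\begin{equation}\label{eq:second}
\tr\bigl(H(y)^{-1}\nabla_y^2\Phi\bigr)=\sum_i\lambda_i\phi'(\lambda_i)(2+S_i)
+\sum_{i,j,k}\lambda_i\lambda_j\,\frac{\phi'(\lambda_i)-\phi'(\lambda_j)}{\lambda_i-\lambda_j}\,F_{ijk}^2 ,
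\end{equation}
where the quotient means $\phi''(\lambda_i)$ if $\lambda_i=\lambda_j$. With $\theta=\alpha/\lambda$ we have
\begin{equation}\label{eq:phi}
\lambda\phi'(\lambda)=(2+\theta)\phi(\lambda),\qquad \lambda^2\phi''(\lambda)=(2+2\theta+\theta^2)\phi(\lambda).
\end{equation}

The coefficient of $F_{ijk}^2$ in the last sum of~\eqref{eq:second} is the average of
\[
\chi(u):=u^{-2}\phi''(1/u)=(2u^{-2}+2\alpha u^{-1}+\alpha^2)e^{-\alpha u}
\]
over the interval between $1/\lambda_i$ and $1/\lambda_j$. The function $\chi$ is convex, being a product of two positive decreasing convex functions. So this coefficient is at most $\frac12(\chi(1/\lambda_i)+\chi(1/\lambda_j))$, and the last sum is at most $\sum_i\lambda_i^2\phi''(\lambda_i)S_i$. By~\eqref{eq:calabi}, the whole expression~\eqref{eq:second} is at most
\[
\sum_i\bigl(6\lambda_i\phi'(\lambda_i)+4\lambda_i^2\phi''(\lambda_i)\bigr).
\]
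It remains to substitute~\eqref{eq:phi}.
\end{proof}

\subsection{General Gaussian bound for self-dual cones}

For the orthant in $\E^N$ and $m=(1,\dots,1)$, the mean squared distance from $G+tm$ to the cone is $Ne^{-(1+o(1))t^2/2}$ as $t\to\infty$. The following theorem gives the same decay for every self-dual cone.

\begin{theorem}\label{thm:cone}
For any self-dual cone $K\subset\E^N$ there is a vector $m$ with $\|m\|=\sqrt N$ such that
\[
\Ex\,\dist\bigl(G+(t+8)m,K\bigr)^2\le Ne^{-t^2/2}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The idea is to treat the covariance of the Gaussian vector as a budget $R$ that has to be spent. A martingale that stays in $K$ spends it at the rate $H^{-1}$. In directions where $H$ has become too large we write the budget off instead, and this produces the error. Lemma~\ref{lem:trace} shows that such directions are rare.

\begin{proof}
Take $m$ from Lemma~\ref{lem:centre}, and put
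\[
a=t+8,\qquad \alpha=\tfrac12-\tfrac1a,\qquad T=a^2 .
\]
Let $\phi$ and $\Phi$ be as in Lemma~\ref{lem:trace}, and let $W,W'$ be independent standard Brownian motions in $\E^N$.

\emph{The martingale.} The function $V(y)=F(y)+m\cdot y$ is strictly convex, has its minimum at $m$, and tends to $+\infty$ at $\partial\Omega$. So for each $r>0$ the set $\{V\le V(m)+r\}$ is a compact subset of $\Omega$. Let $Y$ solve
\[
dY_s=H(Y_s)^{-1/2}\,dW_s,\qquad Y_0=m,
\]
and let $\tau$ be the minimum of $T$ and the first time when $V(Y_s)=V(m)+r$. The drift of $V(Y_s)$ equals $N/2$, whence
\begin{equation}\label{eq:exit}
\P(\tau<T)\le\frac{NT}{2r}.
\end{equation}
All processes below are considered on $[0,\tau]$. Their coefficients are bounded there, so the stochastic integrals that appear have mean zero.

\emph{The budget.} Put
\[
\omega(\lambda)=6+\frac{2\alpha}{\max(\lambda,a^{-2})} .
\]
Define $R_s$ by $R_0=a^{-2}I$ and the ordinary differential equation
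\[
\dot R_s=-R_s^{1/2}\,\omega(\Lambda_s)\,R_s^{1/2},\qquad\text{where }\Lambda_s=R_s^{1/2}H(Y_s)R_s^{1/2}.
\]
The right-hand side is locally Lipschitz in the positive definite matrix $R_s$, and $6\le\omega\le6+a^2$. Hence the solution exists on $[0,\tau]$, is adapted, and satisfies
\begin{equation}\label{eq:R}
e^{-(6+a^2)s}R_0\preceq R_s\preceq e^{-6s}R_0 .
\end{equation}
The part of the budget that is written off is
\[
Q_s:=R_s^{1/2}\bigl(\omega(\Lambda_s)-\Lambda_s^{-1}\bigr)_+R_s^{1/2}.
\]
Since $R_s^{1/2}\Lambda_s^{-1}R_s^{1/2}=H(Y_s)^{-1}$, we have
\begin{equation}\label{eq:budget}
H(Y_s)^{-1}+Q_s+\dot R_s\succeq0 .
\end{equation}

\emph{Comparison with the Gaussian vector.} For positive definite $R$ let
\[
u(x,R)=\Ex\,\dist(x+R^{1/2}G,K)^2 .
\]
This function is smooth and convex in $x$, its gradient in $x$ grows at most linearly, and it satisfies the heat equation $\partial_Ru=\frac12\nabla_x^2u$. Put $Z_s=Y_s+\int_0^sQ^{1/2}\,dW'$. By It\^o's formula the drift of $u(Z_s,R_s)$ is
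\[
\tfrac12\tr\Bigl(\bigl(H(Y_s)^{-1}+Q_s+\dot R_s\bigr)\nabla_x^2u\Bigr),
\]
which is nonnegative by~\eqref{eq:budget}. As $Y_\tau\in K$, we also have $u(Z_\tau,R_\tau)\le\|Z_\tau-Y_\tau\|^2+\tr R_\tau$. Therefore
\begin{equation}\label{eq:compare}
\Ex\,\dist(m+a^{-1}G,K)^2=u(m,R_0)\le\Ex\int_0^\tau\tr Q_s\,ds+\Ex\tr R_\tau .
\end{equation}

\emph{The error.} Write $\Phi_s=\Phi(Y_s,R_s)$. The matrix $H(Y_s)(R_s+h\dot R_s)$ is similar to $\Lambda_s(I-h\,\omega(\Lambda_s))$. So the motion of $R_s$ contributes $-\sum_i\omega(\lambda_i)\lambda_i\phi'(\lambda_i)$ to the drift of $\Phi_s$. By Lemma~\ref{lem:trace} and~\eqref{eq:phi}, this drift is at most $\sum_iD(\lambda_i)$, where
\[
D(\lambda)=\bigl(10+7\theta+2\theta^2-(2+\theta)\,\omega(\lambda)\bigr)\phi(\lambda),\qquad\theta=\alpha/\lambda .
\]
If $\lambda\ge a^{-2}$, then $\omega(\lambda)=6+2\theta$ and $D(\lambda)=-(2+3\theta)\phi(\lambda)$. If $\lambda<a^{-2}$, then $\omega(\lambda)\ge6$ gives
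\[
D(\lambda)\le(-2+\theta+2\theta^2)\phi(\lambda)=-2\phi(\lambda)+(\alpha\lambda+2\alpha^2)e^{-\alpha/\lambda}.
\]
In both cases $D(\lambda)\le-2\phi(\lambda)+e^{-\alpha a^2}$.

Since $H(m)=I$, we have $\Lambda_0=a^{-2}I$ and $\Phi_0\le Ne^{-\alpha a^2}$. As $\Phi_\tau\ge0$, it follows that
\begin{equation}\label{eq:Phi}
2\,\Ex\int_0^\tau\Phi_s\,ds\le N(1+T)e^{-\alpha a^2}=N(1+a^2)e^{-a^2/2+a}.
\end{equation}

Next, $\omega(\lambda)-\lambda^{-1}\le6-2/(a\lambda)$. This is positive only for $\lambda>1/(3a)$, and for such $\lambda$ we have $\phi(\lambda)\ge(9a^2)^{-1}e^{-3a/2}$. Hence
\[
(\omega(\lambda)-\lambda^{-1})_+\le54a^2e^{3a/2}\phi(\lambda)\qquad\text{for all }\lambda>0 .
\]
Since $R_s\preceq a^{-2}I$, we obtain $\tr Q_s\le54e^{3a/2}\Phi_s$. Also, \eqref{eq:R} gives $\Ex\tr R_\tau\le Ne^{-6T}+N\,\P(\tau<T)$.

We insert these bounds and~\eqref{eq:Phi} into~\eqref{eq:compare}, let $r\to\infty$ using~\eqref{eq:exit}, and multiply by $a^2$. The result is
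\begin{align*}
\Ex\,\dist(G+am,K)^2&\le28Na^2(1+a^2)\,e^{-a^2/2+5a/2}\\
&=Ne^{-t^2/2}\cdot28a^2(1+a^2)\,e^{-12-11t/2}.
\end{align*}
The last factor decreases in $t\ge0$, and at $t=0$ it equals $116480\,e^{-12}<1$.
\end{proof}

\subsection{Mean width bound for sets of diameter $1$}

We now return to the geometric problem. For $0<\eps\le\frac14$ put
\[
t=\sqrt{2\log(1/\eps)},\qquad w_0=\sqrt{(n+1)\eps}\,(t+9).
\]

\begin{lemma}\label{lem:balanced}
Let $A\subset\E^n$ have diameter at most $1$. Let $\xi$ be a random point of $A$, coupled with $G$ in any way, and put $z=\Ex\xi$. If $\|x-z\|^2\ge\frac12-\eps$ for all $x\in A$, then $\Ex(\xi\cdot G)<w_0$.
\end{lemma}

\begin{proof}
For $x,y\in A$ we have
\[
2(x-z)\cdot(y-z)=\|x-z\|^2+\|y-z\|^2-\|x-y\|^2\ge-2\eps .
\]
So the vectors $(x-z,\sqrt\eps)\in\E^N$, where $N=n+1$, have pairwise nonnegative inner products. By Zorn's lemma they lie in a maximal set $K$ with this property. Then $K\subset K^*$, and maximality gives $K^*\subset K$, so $K$ is a self-dual cone (compare~\cite{BF}). Let $m$ be as in Theorem~\ref{thm:cone}.

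Put $\zeta=(\xi-z,\sqrt\eps)$. Then $\|\Ex\zeta\|=\sqrt\eps$. If $\xi'$ is an independent copy of $\xi$, then
\[
\Ex\|\zeta\|^2=\tfrac12\Ex\|\xi-\xi'\|^2+\eps\le\tfrac34 .
\]
Extend $G$ by an independent coordinate to a standard Gaussian vector $\tilde G$ in $\E^N$, and let $p$ be the point of $K$ nearest to $(t+8)m-\tilde G$. Since $\zeta\cdot p\ge0$,
\[
\zeta\cdot\tilde G\le(t+8)\,\zeta\cdot m+\|\zeta\|\,\dist\bigl((t+8)m-\tilde G,K\bigr).
\]
Taking expectations and using the Cauchy--Schwarz inequality and Theorem~\ref{thm:cone}, we obtain
\[
\Ex(\xi\cdot G)=\Ex(\zeta\cdot\tilde G)<(t+8)\sqrt{N\eps}+\sqrt N\,e^{-t^2/4}=w_0 .\qedhere
\]
\end{proof}

If $A$ is compact and nonempty, its support function is differentiable almost everywhere. Hence the point $\xi\in A$ maximizing $x\cdot G$ is almost surely unique, and $\Ex(\xi\cdot G)=w(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
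We may assume that $X$ is compact. By Jung's theorem we may also assume that $\eps>\frac1{2n+2}$. For $z\in\conv X$ put
\[
X_z=\{x\in X:\|x-z\|^2\ge\tfrac12-\eps\}.
\]
We claim that $w(X_z)<w_0$ for some $z$.

Suppose not. Let $\mathcal M(z)\subset\conv X$ be the set of means $\Ex\xi$ over all couplings $(\xi,G)$ with $\xi\in X_z$ and $\Ex(\xi\cdot G)\ge w_0$. This set is nonempty by our assumption. It is convex, since couplings can be mixed.

The map $\mathcal M$ has a closed graph. Indeed, let $z_j\to z$, and let $(\xi_j,G)$ be admissible for $z_j$. The laws of these pairs are tight, so a subsequence converges weakly to the law of a pair $(\xi,G)$. We have $\xi\in X_z$ almost surely. Along the subsequence, $\Ex\xi_j\to\Ex\xi$ and $\Ex(\xi_j\cdot G)\to\Ex(\xi\cdot G)$ by uniform integrability.

By Kakutani's fixed point theorem there is $z\in\mathcal M(z)$. This contradicts Lemma~\ref{lem:balanced} with $A=X_z$, and the claim follows.

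Let $B$ be the ball of radius $\sqrt{1/2-\eps}$ about the point $z$ given by the claim. Then $X\setminus B\subset X_z$. Since $\frac1n\le\frac2{n+1}<4\eps$, \eqref{eq:widths} gives
\[
\mw(X\setminus B)\le2\,\frac{n+1}n\sqrt\eps\,(t+9)\le2\sqrt\eps\,(1+4\eps)(t+9)\le2\sqrt\eps\,(t+20).
\]
The last step uses $4\eps(t+9)<11$ for $\eps\le\frac14$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $k=\lfloor2n\eps\rfloor-1$, and let $X$ consist of the vectors with $k$ coordinates equal to $(2k)^{-1/2}$ and the others zero. This set has diameter $1$. Let $B$ be a ball of radius $\sqrt{1/2-\eps}$ with centre $z$, and put $X'=X\setminus B$. We first show that
\begin{equation}\label{eq:fraction}
|X'|\ge\frac{|X|}{6n}.
\end{equation}
This is clear if $B$ misses $X$. Otherwise $\|x-z\|^2\le3$ for all $x\in X$. A uniformly random point $\xi\in X$ then satisfies
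\[
\frac12-\eps+\frac1{2n}\le\frac12-\frac k{2n}=\Ex\|\xi-\Ex\xi\|^2\le\Ex\|\xi-z\|^2\le\frac12-\eps+3\frac{|X'|}{|X|},
\]
which gives~\eqref{eq:fraction}.

Apply $6n^2$ independent random permutations of coordinates to $X'$. By~\eqref{eq:fraction}, the images miss a given point of $X$ with probability at most $e^{-n}$. As $|X|\le2^n$, some $6n^2$ such images cover $X$. Their support functions are $1$-Lipschitz and have the same Gaussian mean $w(X')$. Gaussian concentration~\cite[Sect.~5.2]{Ve} and the union bound therefore give
\[
w(X)\le w(X')+O(\sqrt{\log n}).
\]

Now form $k$ disjoint groups of $\lfloor n/k\rfloor$ coordinates and pick the largest coordinate of $G$ in each group. This shows that
\[
w(X)\ge(1-o(1))\frac k{\sqrt{2k}}\sqrt{2\log(n/k)}=(1-o(1))\sqrt{2n\eps\log(1/\eps)} .
\]
Finally, $\log n=o(n\eps\log(1/\eps))$, as one sees by treating $\eps\le n^{-1/2}$ and $\eps>n^{-1/2}$ separately. The assertion follows from~\eqref{eq:widths}.
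\end{proof}

\subsection{Covering bounds}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
The upper bound follows from Theorem~\ref{thm:main}(a), \eqref{eq:widths} and~\eqref{eq:sudakov}.

For the lower bound take the set $X$ from the preceding proof. If two of its points lie in one ball of radius $\frac14$, then the support of each has at most $k/4$ elements outside the support of the other. So such a ball contains at most $2^k(4en/k)^{k/4}$ points of $X$. Since $|X|\ge(n/k)^k$, it follows from~\eqref{eq:fraction} that at least $\exp\bigl((\frac32-o(1))\,n\eps\log(1/\eps)\bigr)$ such balls are needed to cover $X\setminus B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borsuk}]
Place the circumcentre of $X$ at the origin, so that the isometries preserving $X$ are orthogonal maps. Let $\xi\in X$ maximize $x\cdot G$. The law of $\xi$ is invariant under these maps, so they all fix $z=\Ex\xi$. By transitivity, all points of $X$ are at the same distance from $z$, and this distance is at least the circumradius. Lemma~\ref{lem:balanced} gives $w(X)<w_0$. Applying~\eqref{eq:sudakov} with $\delta=\frac14$, we get the upper bound.

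For the lower bound let $d$ be the power of $2$ in the interval $(n\eps/4,n\eps/2]$. Up to similarity, the set of Kahn and Kalai~\cite{KK} is
\[
Z=\Bigl\{\frac{x\otimes x}{\sqrt2\,d}:\ x\in\{-1,1\}^d,\ \sum_ix_i=0\Bigr\}\subset\E^{d^2},
\]
and they proved that $b(Z)\ge1.1^d$ for large $d$. The set $Z$ is transitive and has diameter $1$. Its points have squared norm $\frac12$, and its barycentre has squared norm $\frac1{2(d-1)}$.

Let $X\subset\E^n$ be the union of $k=\lfloor n/d^2\rfloor\ge n/(2d^2)$ copies of $Z$ in mutually orthogonal subspaces. Then $X$ is transitive and has diameter $1$. Its circumcentre is its barycentre, so its squared circumradius is
\[
\frac12-\frac1{2(d-1)k}\ge\frac12-\frac{2d}n\ge\frac12-\eps .
\]
Moreover $b(X)\ge b(Z)\ge\exp(cn\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
If $\eps\le\frac1{2d+2}$, one ball suffices by Jung's theorem. So assume that $d\eps\ge\frac14$. By Corollary~\ref{cor:cover}, cover $X$ by a ball $B$ of radius $\sqrt{1/2-\eps}$ and by $L\le\exp(Cd\eps\log(1/\eps))$ balls of radius $\frac12$, which we call small. Put $j=\lceil4\eps k\rceil$, so that $j\le\min(k,5\eps k)$.

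To each $(x_1,\dots,x_k)\in X^k$ we assign a centre $(z_1,\dots,z_k)$. There are two cases.
\begin{itemize}
\item At most $j$ of the points $x_i$ lie outside $B$. For each of these let $z_i$ be the centre of a small ball containing $x_i$. For the other indices let $z_i$ be the centre of $B$.
\item More than $j$ of them lie outside $B$. For $j$ of these use centres of small balls as above. For all other indices let $z_i$ be the circumcentre of $X$.
\end{itemize}
In the first case every $\|x_i-z_i\|^2$ is at most $\frac12-\eps$. In the second case their average is at most $\frac12-\frac j{4k}\le\frac12-\eps$. The number of centres used is at most
\[
2\sum_{i\le j}\binom kiL^i\le2\,(ekL/j)^j\le\exp\bigl(Cdk\eps^2\log(1/\eps)\bigr).
\]

For the lower bound let $q=\lceil1/\eps\rceil$ be the number of vertices of the simplex. Then $k=n/(q-1)\ge n\eps$. Suppose that a ball of radius $\sqrt{1/2-\eps}$ contains a nonempty set $A\subset k^{-1/2}X^k$. Let $p_1,\dots,p_k$ be the distributions of the $k$ components of a uniformly random point of $A$, viewed as vectors in $\E^q$. The variance of this point is $\frac1{2k}\sum_i(1-\|p_i\|^2)$, so
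\[
\sum_i\|p_i\|^2\ge2\eps k .
\]

Consider $\psi(s)=s\log(qs)-s+\frac1q$. It vanishes to second order at $\frac1q$, and $\psi''$ is decreasing. Hence $\psi(s)/(s-\frac1q)^2$ decreases on $[0,1]$ and is at least $\log q-1$ there. Summing over the entries of $p_i$, we see that the entropy of $p_i$ is at most
\[
\log q-(\log q-1)\bigl(\|p_i\|^2-\tfrac1q\bigr).
\]
By subadditivity of entropy,
\[
\log\frac{q^k}{|A|}\ge(\log q-1)\Bigl(2\eps-\frac1q\Bigr)k\ge n\eps^2\bigl(\log(1/\eps)-1\bigr),
\]
which gives the stated number of balls.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, \emph{On asymptotic Lebesgue's universal covering problem}, arXiv preprint, December 2025.

\bibitem{ABPR2} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, \emph{On Gr\"unbaum's problem for symmetric configurations}, arXiv:2607.22032.

\bibitem{BF} G.~P.~Barker and J.~Foran, \emph{Self-dual cones in Euclidean spaces}, Linear Algebra Appl. \textbf{13} (1976), 147--155.

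\bibitem{Bh} R.~Bhatia, \emph{Matrix analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{Bi} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.

\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog factors}, arXiv preprint, 2025.

\bibitem{Bo} K.~Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.

\bibitem{BL} J.~Bourgain and J.~Lindenstrauss, \emph{On covering a set in $\mathbf R^N$ by balls of the same diameter}, Geometric aspects of functional analysis (1989--90), Lecture Notes in Math. 1469, Springer, 1991, 138--144.

\bibitem{Ca} E.~Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica X, Academic Press, 1972, 19--38.

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{The real Monge--Amp\`ere equation and affine flat structures}, Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, 1982, 339--370.

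\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, Geometric aspects of functional analysis, Lecture Notes in Math. 2116, Springer, 2014, 107--122.

\bibitem{Fo} D.~J.~F.~Fox, \emph{A Schwarz lemma for K\"ahler affine metrics and the canonical potential of a proper convex cone}, Ann. Mat. Pura Appl. \textbf{194} (2015), 1--42; arXiv:1206.3176.

\bibitem{Gl} A.~Glazyrin, \emph{Lower bounds for Borsuk numbers from complex and quaternionic projective caps}, arXiv:2612.36563.

\bibitem{Hi} R.~Hildebrand, \emph{Canonical barriers on convex cones}, Math. Oper. Res. \textbf{39} (2014), 841--850.

\bibitem{Ju} H.~Jung, \emph{Ueber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

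\bibitem{KK} J.~Kahn and G.~Kalai, \emph{A counterexample to Borsuk's conjecture}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 60--62.

\bibitem{KN} R.~Kannan and H.~Narayanan, \emph{Random walks on polytopes and an affine interior point method for linear programming}, Math. Oper. Res. \textbf{37} (2012), 1--20.

\bibitem{PP} G.~Paouris and R.~Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.

\bibitem{Sc} R.~Schneider, \emph{Stability for some extremal properties of the simplex}, J. Geom. \textbf{96} (2009), 135--148.

\bibitem{Sch} O.~Schramm, \emph{Illuminating sets of constant width}, Mathematika \textbf{35} (1988), 180--189.

\bibitem{Ve} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
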